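\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\PP}{\mathbb P}

\title[Zeros without cancellation]{Zeros without cancellation in the character table of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller and Scheinerman conjectured that the proportion of zeros in the character table of $S_N$ is asymptotic to $2/\log N$. Peluse and Soundararajan proved this for the zeros detected by three classical criteria. We prove it for all the zeros at which the Murnaghan--Nakayama rule, applied from the largest part downwards, has no terms. We also count the classical zeros to within any power of $\log N$, settle a problem left open by Peluse and Soundararajan, and show that the classical criteria miss $\gg p(N)^2/(\log N)^3$ zeros. Zeros caused by cancellation are not treated, so the conjecture itself remains open.
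\end{abstract}

\maketitle

\section{Introduction}

\noindent For partitions $\lambda$ and $\mu$ of $N$, let $\chi^\lambda_\mu$ be the corresponding entry in the character table of $S_N$, and let $Z(N)$ count the zeros among these $p(N)^2$ entries. Simulations led Miller and Scheinerman \cite{MS} to the following prediction.

\begin{conjecture}[Miller and Scheinerman]
As $N\to\infty$, we have $Z(N)\sim 2p(N)^2/\log N$.
\end{conjecture}

Three families of zeros have been counted. The pair $(\lambda,\mu)$ has \emph{type I} if $\lambda$ is a $\mu_1$-core, and \emph{type II} if $\lambda$ is a $t$-core for some part $t$ of $\mu$. It has \emph{type III} if it meets a criterion of Stanley: for some $t$, fewer than $\frac1t\sum_{t\mid\mu_j}\mu_j$ hook lengths of $\lambda$ are divisible by $t$. Each family contains the one before. Writing $Z_I$, $Z_{II}$, $Z_{III}$ for their sizes, Peluse and Soundararajan \cite[Theorem 1]{PS} showed that all three are
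$$p(N)^2\Big(\frac2{\log N}+O\Big(\frac{(\log\log N)^2}{(\log N)^2}\Big)\Big),$$
and that
\begin{equation}\label{PS}
Z_{III}(N)-Z_{II}(N)\ll N^{-1/2}p(N)^2 .
\end{equation}
The lower bound in the conjecture was also proved by Barman and Mahatab \cite{BM}.

The Murnaghan--Nakayama rule \cite[2.4.7]{JK} expresses $\chi^\lambda_\mu$ as a signed count of the ways to empty $\lambda$ by removing rim hooks of lengths $\mu_1\ge\mu_2\ge\cdots$ in turn. Say that $(\lambda,\mu)$ is a zero of \emph{type IV} if there is no such way, and let $Z_{IV}(N)$ count these pairs. For example, $((5,1),(3,2,1))$ has type IV but not type III. Every other zero requires terms of opposite signs to cancel.

An upper bound for $Z_{IV}(N)$ calls for the construction of a rim hook tableau for almost every pair. Our main result says that only the very largest parts of $\mu$ can obstruct this. Throughout we put
$$L=\frac{\sqrt{6N}}{\pi},\qquad q=e^{-1/L},\qquad \Lambda=\log L,$$
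and let $T$ be the least even integer exceeding $L(\Lambda-10\log\Lambda)$.

\begin{theorem}\label{t1}
With $O(N^{-1/20}p(N)^2)$ exceptions, $(\lambda,\mu)$ has type IV if and only if one cannot find boxes of $\lambda$, in distinct rows and distinct columns, whose hook lengths are the parts of $\mu$ exceeding $T$. All but $O(N^{-1/20}p(N)^2)$ zeros of type III have type IV, and
$$Z_{IV}(N)=p(N)^2\Big(\frac2{\log N}+O\Big(\frac{\log\log N}{(\log N)^2}\Big)\Big).$$
\end{theorem}

We can also separate the families. The first formula below answers a question left open in \cite{PS}, where it is observed that one needs the joint distribution of different hook lengths.

\begin{theorem}\label{t2}
For large $N$,
\begin{align*}
Z_{II}(N)-Z_I(N)&=\frac{p(N)^2}{(\log N)^2}\Big(2+O\Big(\frac{(\log\log N)^3}{\log N}\Big)\Big),\\
Z_{IV}(N)-Z_{III}(N)&=\frac{p(N)^2}{(\log N)^3}\Big(\pi^2-4+O\Big(\frac{(\log\log N)^4}{\log N}\Big)\Big).
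\end{align*}
\end{theorem}

In particular $Z(N)-Z_{III}(N)\gg p(N)^2/(\log N)^3$. To state the last result, define
$$\Phi(y_1,\dots,y_r)=\int_0^\infty\Big(\prod_{i=1}^r\frac{\xi}{\xi+y_i}-1+\sum_{i=1}^r\frac{y_i}{\xi+y_i}\Big)d\xi$$
and
$$I_r=\frac1{r!}\int_{[0,1]^r}e^{2\Phi(y)}\prod_{i=1}^r\Big(\frac{y_i}{L}\Big)^{y_i}dy .$$

\begin{theorem}\label{t3}
For each fixed $R\ge1$, both $Z_{II}(N)$ and $Z_{III}(N)$ equal
$$p(N)^2\Big(\sum_{r=1}^R(-1)^{r-1}I_r+O_R\big((\log N)^{-R-1}\big)\Big).$$
\end{theorem}

By Theorem \ref{t1}, the conjecture is equivalent to the assertion that complete cancellation occurs for only $o(p(N)^2/\log N)$ pairs. We have not proved this, nor even that $Z(N)=o(p(N)^2)$. Note also that type IV refers to the decreasing order of the parts. We do not construct tableaux for every order.

Section 3 shows that long hooks are governed by a compound Poisson law. In Section 4 we remove the large parts of $\mu$ at random, and follow the process in the manner of the differential equation method \cite{Wo}. The resulting recursion is a monotone scheme, of the kind familiar from conservation laws \cite{CM}, and this keeps the process from stalling. In Section 5 the longest rows and columns, which were held in reserve, are used to finish exactly. This plan follows the absorption method of combinatorics \cite{RRS}.

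\section{Preliminaries on random partitions}

\noindent We use the abacus description of partitions (see \cite[\S2.7]{JK}). The \emph{sites} are the elements of $\mathbb Z+\frac12$. The sites $\lambda_i-i+\frac12$ for $i\geq1$ are occupied by beads, and the rest are vacant. A \emph{$k$-hook} is a pair of sites $(x,x-k)$ with $x$ occupied and $x-k$ vacant. These correspond to the boxes of hook length $k$, and two hooks are disjoint exactly when their boxes lie in different rows and columns. To \emph{play} a hook is to move its bead to its vacancy, which removes a rim hook of length $k$.

A \emph{particle} is an occupied positive site and a \emph{hole} is a vacant negative site. There are equally many of each, at $a_1>\dots>a_d$ and $-b_1<\dots<-b_d$, and $|\lambda|=\sum(a_i+b_i)$. The index $i$ is the \emph{rank}, and $(a_i,-b_i)$ is a \emph{principal hook}. Principal hooks have distinct lengths, and no move increases $d$, $a_i$ or $b_i$. Conjugation exchanges particles and holes, so each construction for particles has a mirror image for holes. We need one classical fact.

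\begin{lemma}\label{cascade}
The effect of playing a $jk$-hook can be achieved by playing $j$ successive $k$-hooks.
\end{lemma}

\begin{proof}
Let the hook be $(x,x-jk)$ with $j\ge2$. If $x-k$ is vacant, move the bead at $x$ there and use induction. Otherwise use induction on $(x-k,x-jk)$, and then move the bead at $x$ to $x-k$.
\end{proof}

From now on $\lambda$ and $\mu$ are independent uniformly random partitions of $N$, and $m_k$ is the multiplicity of $k$ in $\mu$. An event is \emph{negligible} if its probability is $O_A(N^{-A})$ for every $A$. By \cite[Proposition 3]{PS}, the probability that $\mu$ contains a given multiset of parts with sum $t$ is
\begin{equation}\label{parts}
p(N-t)/p(N)=q^t\big(1+O(\min(1,tN^{-3/4}))\big).
\end{equation}

Both partitions are conditioned product measures. Following Fristedt \cite{Fr}, take independent $m_k$ with $\PP(m_k\ge j)=q^{jk}$. Conditioning on $\sum km_k=N$, which has probability $p(N)q^N\prod_n(1-q^n)\asymp N^{-3/4}$, gives $\mu$.

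For $\lambda$, let $\PP^*$ be the measure under which the sites are occupied independently, with probabilities
$$F(x)=q^x/(1+q^x)$$
(see for example \cite{Ok}). The \emph{charge} is the number of particles minus the number of holes, and the \emph{energy} is the sum of their distances from $0$. Conditioning on the event $\Omega$ that the charge is $0$ and the energy is $N$ gives $\lambda$. By Jacobi's triple product,
\begin{equation}\label{Omega}
\PP^*(\Omega)=\frac{p(N)q^N\prod_n(1-q^n)}{\sum_{c\in\mathbb Z}q^{c^2/2}}\asymp L^{-2}.
\end{equation}
Thus events that are negligible for the product measures remain negligible after conditioning. Since $F(x)(1-F(x-t))=(F(x-t)-F(x))q^t/(1-q^t)$, we also have
\begin{equation}\label{mean}
\sum_xF(x)(1-F(x-t))=\frac{tq^t}{1-q^t}.
\end{equation}

Put $\delta=1/100$. As an auxiliary device, colour each site independently red with probability $\delta$, and blue otherwise. We fix a large constant $W$, then $\theta>0$ small in terms of $W$, then $\eta>0$ small in terms of $W$ and $\theta$, and finally take $N$ large. Write $E(\kappa)=\int_0^\kappa s\,ds/(e^s-1)$.

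\begin{lemma}\label{typical}
The following hold with probability $1-O(L^{-1/10})$.

\textup{(a)} For $e^{-3W}\le\kappa\le3W$, there are $(-\log(1-e^{-\kappa})+o(1))L$ parts of $\mu$ of size at least $\kappa L$, each of multiplicity at most $\Lambda^2$. The remaining parts have sum $(E(\kappa)+o(1))L^2$. For $3L\le t\le T$, at most $1.1Lq^t$ parts have size at least $t$.

\textup{(b)} For $L^{1/3}\le K\le L$, we have $\sum_{k\le K}km_k=KL(1+O(K/L)+o(1))$, and only $O(K^2/L+\Lambda^2)$ integers $k\le K$ have $m_k\le1$. For $C\in\{40,W\}$ and $\vartheta\in\{\frac1{11},\theta\}$, at least $\vartheta e^{-C-3}K$ integers $k\in((1-\vartheta)K,K)$ have $m_k\ge CL/k+1$.

\textup{(c)} For $2\le k\le\sqrt L$, we have $\sum_{j<k}jm_j\ge kL^{0.85}$.

\textup{(d)} We have $a_1,b_1\le L\Lambda^2$. For $1\le u\le2\Lambda/3$, at most $2Le^{-u}$ particles lie beyond distance $uL$ from $0$, and at least $\delta Le^{-u}/2$ red particles do. The same holds for holes. For $3WL\le t\le T$, at least $\delta^2tq^t/20$ of the $t$-hooks have both ends red and at distance at least $t/3$ from $0$.
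\end{lemma}

\begin{proof}
Under the product measures, (a), (b) and (d) are union bounds or Chernoff bounds for sums of independent Bernoulli or geometric variables. They fail with negligible probability; note that $Lq^T\asymp\Lambda^{10}$. For (c) with $k>\Lambda^2$, each $j<k$ independently has $jm_j\ge L^{0.9}$ with probability at least $0.9$, so failure is again negligible. For $k\le\Lambda^2$ it suffices that $m_1\ge L^{0.9}$, and by \eqref{parts} this fails with probability $O(L^{-1/10})$.
\end{proof}

\section{Distribution of long hooks}

\noindent Fix $r$, let $t_1,\dots,t_r>T$ be distinct, and put $y_i=Lq^{t_i}\le\Lambda^{10}$. Implied constants in this section may depend on $r$. With $B=T/2$, call a site $z$ \emph{outer} if $|z|>B$, and \emph{excited} if it is a particle or a hole. An outer site is excited with $\PP^*$-probability at most $q^B\ll\Lambda^5L^{-1/2}$, and every $t_i$-hook has an excited outer end.

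\begin{lemma}\label{transfer}
If an event is determined by the set of hooks of lengths $t_1,\dots,t_r$, then its probabilities under $\PP$ and $\PP^*$ differ by $O(L^{-1/6})$.
\end{lemma}

\begin{proof}
Work under $\PP^*$. Reveal the outer sites, and then the sites $z\pm t_i$ for every excited outer $z$. This determines the event. Let $Q$ be the set of revealed sites. Let $X$ and $Y$ be the contributions of $Q$ and of its complement to the integer vector $(\text{charge},\ \text{energy}-\frac12\text{charge})$. Let $X'$ be the contribution of the same set $Q$ in an independent sample.

Apply Chernoff bounds to the outer sites, and then to the other sites of $Q$. Off a negligible event, $Q$ contains at most $L^{3/5}$ sites that are not outer, and the coordinates of $X-\mathbb EX'$ are $O(L^{1/3})$ and $O(L^{4/3})$. The coordinates of $X'-\mathbb EX'$ obey the same bounds in mean.

All but $o(L)$ of the sites $n+\frac12$ with $0\le n<L$ are unrevealed, and each contributes $(1,n)$ with probability between $\frac14$ and $\frac12$. For $|\alpha|,|\beta|\le\frac12$, a positive proportion of these $n$ have $\|\alpha+\beta n\|\gg\min(1,|\alpha|+L|\beta|)$. Hence, for some $c>0$,
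$$|\mathbb E\,e^{2\pi i(\alpha Y_1+\beta Y_2)}|\le\exp\big(-c\min(L,\,L\alpha^2+L^3\beta^2)\big).$$
Fourier inversion now gives
$$|\PP^*(Y=v)-\PP^*(Y=v')|\ll L^{-2}\big(L^{-1/2}|v_1-v_1'|+L^{-3/2}|v_2-v_2'|\big).$$
Take $v=(0,N)-X$ and $v'=(0,N)-X'$, and average over $X'$. This shows that the conditional probability of $\Omega$, given what was revealed, is $\PP^*(\Omega)+O(L^{-2-1/6})$. The lemma follows from \eqref{Omega} and Bayes' formula.
\end{proof}

Consider the graph on the sites whose edges are the hooks of lengths $t_1,\dots,t_r$. For nonempty $J\subseteq\{1,\dots,r\}$, a \emph{$J$-star} is a component consisting of one $t_i$-hook for each $i\in J$, all with a common end. Put
$$\sigma_i=y_i\log(L/y_i),\qquad \sigma_J=2\int_0^\infty\prod_{i\in J}\frac{y_i}{y_i+\xi}\,d\xi\quad(|J|\ge2),$$
and $\sigma_{\{i\}}=\sigma_i$. By Cauchy--Schwarz, $\sigma_{\{i,j\}}\le2\sqrt{y_iy_j}$.

\begin{proposition}\label{stars}
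With probability $1-O(L^{-1/6})$, every component containing an edge is a $J$-star for some $J$. Up to $O(L^{-1/6})$ in total variation, the numbers of $J$-stars are independent Poisson variables with means $\nu_J$ satisfying $\sum_{J'\supseteq J}\nu_{J'}=\sigma_J+O(L^{-1/3})$. In particular, $\lambda$ is a $t_i$-core for every $i$ with probability
\begin{equation}\label{cores}
e^{2\Phi(y)}\prod_{i=1}^r(y_i/L)^{y_i}+O(L^{-1/6}).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{transfer} we may work under $\PP^*$. The \emph{centre} of a hook is its bead if that lies above $B$, and its vacancy otherwise. The centre is an excited outer site. Let $\xi_{z,J}$ indicate that the hooks with centre $z$ are exactly those of lengths $t_i$ with $i\in J$. This depends on at most $r+1$ sites. Call $z$ and $z'$ neighbours if their sets of sites meet, so that each $z$ has $O(1)$ neighbours.

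Suppose two hooks are present with different centres. It cannot be that each contains the centre of the other, for then they would be the same hook. So the probability that both are present is at most $q^B$ times the sum of their individual probabilities. Let $S_1$ be the sum of $\mathbb E\xi_{z,J}\,\mathbb E\xi_{z',J'}$ over neighbouring indices, and $S_2$ the sum of $\mathbb E(\xi_{z,J}\xi_{z',J'})$ over distinct neighbouring indices. By \eqref{mean},
$$S_1+S_2\ll q^B\sum_i\sigma_i\ll L^{-1/3}.$$
The Chen--Stein theorem \cite[Theorem 2]{AGG} states that indicators, each independent of the family of its non-neighbours, are within $O(S_1+S_2)$ in total variation of independent Poisson variables with the same means. Moreover, hooks with different centres are disjoint except with probability $O(S_2)$.

It remains to compute the means. For $|J|=1$ use \eqref{mean}. For $|J|\ge2$, the positive centres contribute
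$$\sum_{z>B}F(z)\prod_{i\in J}(1-F(z-t_i))$$
to $\sum_{J'\supseteq J}\nu_{J'}$. With $\xi=Lq^z$ we have $1-F(z-t_i)=y_i/(y_i+\xi)$ and $F(z)=(1+O(q^B))\xi/L$. The sum is therefore $\frac12\sigma_J+O(L^{-1/3})$. By symmetry the negative centres contribute the same, since requiring their beads to lie below $B$ costs only $O(q^B\sum\sigma_i)$. Finally, inclusion--exclusion gives $\sum_J\nu_J=\sum_i\sigma_i-2\Phi(y)+O(L^{-1/3})$, which proves \eqref{cores}.
\end{proof}

\section{Removing the large parts}

\noindent We play the parts of $\mu$ in decreasing order. A position is at \emph{time} $K$ if all parts larger than $K$ have been played, and none smaller than $K$. The size of the current partition always equals the sum of the unplayed parts.

\begin{proposition}\label{large}
Off an event of probability $O(L^{-1/10})$, Lemma \ref{typical} holds and so does the following. If the parts exceeding $T$ can be assigned disjoint hooks of $\lambda$, then for some $K\asymp We^{-W}L$, with absolute implied constants, we can reach a position at time $K$ in which:

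\textup{(i)} at most $\eta^{1/3}L$ particles have height in $(K/2,WL]$;

\textup{(ii)} for $W\le u\le2\Lambda/3$, between $\delta Le^{-u}/3$ and $2Le^{-u}$ particles lie above $uL$.

\noindent The same statements hold for holes.
\end{proposition}

\begin{proof}
\emph{Parts exceeding $3WL$.} Play the given $O(\Lambda^{10})$ disjoint hooks. For each part $t\in(3WL,T]$, play one of the red $t$-hooks of Lemma \ref{typical}(d). One is always available, since the earlier moves have destroyed at most $2.2Lq^t<\delta^2tq^t/20$ of them. These hooks have both ends within $2t/3$ of $0$. So at most $1.1Le^{-3u/2}+O(\Lambda^{10})$ red particles above $uL$ are lost, and (ii) holds. It will persist, because red sites with $|x|>WL$ are not touched again in this proof.

\emph{The random process.} Call a site \emph{active} if it is red with $|x|\le WL$, or blue with $|x|\le2WL$. Only $O(\Lambda^{10})$ active sites have changed so far. Let $k_1\ge k_2\ge\cdots$ be the remaining parts. At step $i$, play a uniformly random $k_i$-hook among those whose ends are active and of the same colour.

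We compare this with a deterministic recursion. Let $\delta_\tau$ be the probability of the colour $\tau$. Put $\rho_0^\tau=F$ in the window where $\tau$ is active, $\rho_0^\tau=1$ below it, and $\rho_0^\tau=0$ above it. Define
\begin{gather*}
g_i^\tau(x)=\rho_{i-1}^\tau(x)\big(1-\rho_{i-1}^\tau(x-k_i)\big),\qquad h_i=\sum_\tau\delta_\tau^2\sum_xg_i^\tau(x),\\
\rho_i^\tau(x)=\rho_{i-1}^\tau(x)+\frac{\delta_\tau}{h_i}\big(g_i^\tau(x+k_i)-g_i^\tau(x)\big).
\end{gather*}
Stop at the first $n$ for which $h_{n+1}<\eta L$ or $k_{n+1}\le e^{-2W}L$, so that $n\ll_WL$.

Values outside the window never change. The new value $\rho_i^\tau(x)$ is a nondecreasing function of the old values at $x-k_i$, $x$ and $x+k_i$, and this function does not depend on $x$. By induction, $\rho_i^\tau$ takes values in $[0,1]$, is nonincreasing, and satisfies $\rho_i^\tau(-x)=1-\rho_i^\tau(x)$.

\emph{The process follows the recursion.} An active site has four possible states, given by its colour and its occupancy. For $x$ in the window of $\tau$, give the two states of colour $\tau$ the weights $\delta_\tau\rho_i^\tau(x)$ and $\delta_\tau(1-\rho_i^\tau(x))$. Outside that window give them weight $0$.

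A \emph{pattern} $\pi$ of order $s$ prescribes states at distinct offsets $0=d_1,\dots,d_s$. For an interval $I$, let $N_i(\pi,I)$ count the $x\in I$ such that, after $i$ steps, the sites $x+d_j$ are active and in these states. Let $\widehat N_i(\pi,I)$ be the sum over $x\in I$ of the product of the corresponding weights. Let $e_s(i)$ be the maximum of $|N_i-\widehat N_i|/L$ over all intervals and all patterns of order at most $s$. Then $e_s(i)\le5W$, and only $L^{O(s)}$ pairs $(\pi,I)$ matter. By Azuma's inequality, off a negligible event we have $e_s(0)\le L^{-1/4}$ for all $s\le\log\Lambda$.

Halt the process if $e_2$ ever exceeds $\eta/4$. Until then, the number $H_i$ of hooks available at step $i\le n$ satisfies $|H_i-h_i|\le2Le_2(i-1)$, so that $H_i\ge\eta L/2$.

Suppose that $k_i$ is not a difference of two offsets of $\pi$. A translate of $\pi$ can then be created or destroyed only by a hook joining one of its sites to a further site. Hence the conditional expectation of $N_i-N_{i-1}$ is
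$$\frac1{H_i}\sum_{j=1}^s\big(N_{i-1}(\pi_j^+,I)-N_{i-1}(\pi_j^-,I)\big).$$
Here the patterns $\pi_j^\pm$ have order $s+1$, and describe the situations in which a move at the $j$th site would create or destroy $\pi$. By the recursion, $\widehat N_i-\widehat N_{i-1}$ is the same expression with $\widehat N$ and $h_i$ in place of $N$ and $H_i$, up to $O_{s,W,\eta}(1/L)$.

By Lemma \ref{typical}(a), only $O(s^2\Lambda^2)$ steps have $k_i$ equal to a difference of offsets. Each step changes $N_i$ and $\widehat N_i$ by $O_{s,W,\eta}(1)$. By Azuma's inequality, some outcome of the process has all the martingale errors at most $L^{2/3}$, for all times and all patterns of order at most $\log\Lambda$. For this outcome, and every fixed $s$,
$$e_s(i)\le e_s(i_0)+\frac{C_0s}{L}\sum_{i_0\le j<i}e_{s+1}(j)+o(1),$$
where $C_0$ depends only on $W$ and $\eta$.

Suppose that $e_s(i_0)=o(1)$ for every fixed $s$, and that $i-i_0\le L/(2C_0)$. Iterating $m$ times gives
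$$e_s(i)\le5W\binom{s+m-1}{m}2^{-m}+o(1).$$
Since $m$ is arbitrary, $e_s(i)=o(1)$. A bounded number of such time intervals covers $[0,n]$. So the process is never halted, and $e_1(n)=o(1)$.

\emph{The stopping point.} Put $K=k_{n+1}=\kappa L$. By (ii) and the bound on $a_1$ and $b_1$, the inactive sites contribute $\asymp We^{-W}L^2$ to the size of the current partition. Lemma \ref{typical}(a) then gives $\kappa\gg We^{-W}$. So the reason for stopping is that $h_{n+1}<\eta L$.

Suppose that $\kappa\ge3$. The sum defining $h_{n+1}$, evaluated with $\rho_0$ in place of $\rho_n$, is at least $2.8Lq^K$. For $\kappa\le W$ this follows from \eqref{mean}, since the blue window omits only $O(e^{-2W}L)$. For $\kappa>W$ it follows from the blue terms with $|x-K/2|\le WL/2$, each of which has $g\ge q^K/4$. One step of the recursion transfers total weight $1$ out of occupied states and total weight $1$ out of vacant states, and so lowers this sum by at most $2$. As $n\le1.1Lq^K$, we get $h_{n+1}\ge0.6e^{-3W}L>\eta L$, a contradiction. Thus $\kappa<3$.

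For $x>K/2$, symmetry and monotonicity give $1-\rho_n^\tau(x-K)=\rho_n^\tau(K-x)\ge\rho_n^\tau(x)$. Hence
$$\delta^2\sum_{x>K/2}\rho_n^\tau(x)^2\le h_{n+1}<\eta L.$$
By Cauchy--Schwarz and $e_1(n)=o(1)$, at most $\eta^{1/3}L$ active particles lie above $K/2$, and likewise for holes. This proves (i).

Finally, $\rho_n^\tau\le\frac12$ on positive sites. So the sites with $|x|\le K/2$ contribute at most $K^2/8+o(L^2)$ to the size, and
$$E(\kappa)\le\kappa^2/8+O(We^{-W}).$$
The function $E$ is concave with $E(3)>1.4$, so $E(\kappa)-\kappa^2/8\ge\kappa/12$ on $[0,3]$. Therefore $\kappa\ll We^{-W}$.
\end{proof}

\section{Removing the small parts}

\begin{proposition}\label{small}
Assume Lemma \ref{typical}. From the position of Proposition \ref{large}, all the remaining parts can be played in decreasing order.
\end{proposition}

In this section implied constants are absolute, and $o_W(1)$ denotes a quantity that is arbitrarily small once $W$ and then $N$ are large. Call a position at time $K$ \emph{orderly of rank $r$} if the following hold.
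\begin{enumerate}
\item[(O1)] For $L^{3/8}\le i\le r$, both $a_i/L$ and $b_i/L$ lie in $[\log\frac Li-6,\ \log\frac Li+1]$.
\item[(O2)] For $i>r$, we have $a_i,b_i\le20L$.
\item[(O3)] At most $10^7r$ principal hooks have length at least $K$.
\end{enumerate}
We shall reach an orderly position, and then repeatedly lower its rank.

\subsection*{Descents}
Suppose we are at time $K<L/2$, and let $r'\ge1$. The \emph{batch} consists of the particles and holes of rank greater than $r'$ that lie beyond distance $20L$ from $0$. A \emph{descent} uses the parts as follows.

For each principal hook of length $h<K$ with $m_h\ge1$, one copy of $h$ is set aside, and is used to play that hook when its time comes. Some further parts may be set aside for special moves. All other parts are dealt out to the batch in decreasing order, in repeated rounds. A round goes through the particles from the lowest upwards, and then through the holes from the highest downwards. Each member moves towards $0$ by the part it receives. The descent ends as soon as a member is within $2L$ of $0$.

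Within a round, a particle moves no further than the one below it did. So the batch keeps its order, and its moves are legal as long as it stays beyond all other particles and holes of rank greater than $r'$. The descent must end, since the hooks of rank at most $r'$ are untouched.

As the parts decrease, the total distances travelled by two members differ by at most $K$. Thus, if the members' initial distances from $0$ lie in an interval of length $17L$, all of them finish within $20L$ of $0$.

Let the descent end at time $K'$. The hooks still awaiting their parts are nested, and all but at most one are shorter than $K'$. So the number of principal hooks of length at least $K'$ is now at most
\begin{equation}\label{count}
1+\ell+\#\{h<K:m_h=0\}.
\end{equation}
Here $\ell$ is the initial number of principal hooks of length at least $K$, not counting any that were removed by special moves.

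\subsection*{Reaching an orderly position}
Start at the time $K$ of Proposition \ref{large}, and put $r_0=\lfloor e^{-W-14}L\rfloor$. By (ii), condition (O1) holds with $r=r_0$, and $a_{r_0},b_{r_0}\ge(W+8)L$. We first use the parts in $((1-\theta)K,K]$, of which there are at most $2\theta L$, to clear a path for the batch.

For each particle at a height $x\in(L,WL]$, put $j=\lfloor(x-L/2)/K\rfloor$. Choose a size $k\in((1-\theta)K,K)$ with $m_k\ge WL/k$, so that $x-jk$ is vacant. We require different sizes and different destinations for different particles. This is possible because Lemma \ref{typical}(b) offers $\theta e^{-W-3}K$ sizes, while by (i) only $O(\eta^{1/3}L)$ are excluded. At time $k$, move the particle to $x-jk\in[L/2,L)$ by Lemma \ref{cascade}. Treat the holes in the same way, again with new sizes.

Every other part $k$ in this range is played on a particle in $(WL,(W+7)L]$. By (ii) there are always $\gg e^{-W}L$ such particles, so they occupy $\gg e^{-W}K$ residue classes modulo $k$. The lowest of them in a given class can move unless it is blocked by a particle in $(WL-K,WL]$. There are at most $(\eta^{1/3}+2\theta)L$ blocking particles, so some move is available.

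We are now at time $K_1=\lfloor(1-\theta)K\rfloor$, and no particle or hole has distance from $0$ in $(L,WL-K]$. A principal hook of length at least $K_1$ has an end at distance at least $K_1/2$, so by (i) and (ii) there are at most $5e^{-W}L$ such hooks. Perform a descent with $r'=r_0$ and no special moves. The batch starts at distances between $(W-1)L$ and $(W+16)L$. By Lemma \ref{typical}(b), the quantity \eqref{count} is at most $6e^{-W}L\le10^7r_0$. The result is orderly of rank $r_0$.

\subsection*{Lowering the rank}
Suppose the position at time $K$ is orderly of rank $r$, where $L^{2/5}\le r\le r_0$. Put $u=\log(L/r)\ge W$. By (O1)--(O3) and the bound on $a_1$ and $b_1$, the partition has size $2rL(u+O(1))+O(K^2)$. Since $K\ll We^{-W}L$, comparison with Lemma \ref{typical}(b) gives
\begin{equation}\label{K}
K=(2+o_W(1))ru .
\end{equation}
In particular, at most $r$ sizes $k\le K$ have $m_k\le1$.

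Perform a descent with $r'=\lfloor r/10^4\rfloor$. The batch consists of the ranks in $(r',r]$, whose distances lie in an interval of length $17L$. Call a principal hook of rank greater than $r$ a \emph{stray} if no part is set aside for it under the first rule. There are $O(r)$ strays. The special moves will remove every stray of length at least $K$, using only sizes in $(K/1100,K/100]$.

The parts of size at least $K/1100$ still to be played have sum at most $(1-\frac1{1100}+o_W(1))KL$. By \eqref{K}, they move each member of the batch by at most $(1-\frac1{2000})uL$. As $W$ is large, the batch stays beyond $20L$ until the special moves are over.

Put $D=K/100$. Let $(x,-y)$ be a stray of length $h=x+y\ge100D$. By symmetry assume that $x\ge y$, and note that $h\le40L$. We choose sizes
$$s_1\in(\tfrac D2,D],\quad s_2\in(\tfrac D4,\tfrac D3],\quad s_3\in(\tfrac D8,\tfrac D4],\quad s_4\in(\tfrac D{11},\tfrac D{10}],$$
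none of them used for an earlier stray. We require $m_{s_1},m_{s_3}\ge2$, and $m_s\ge40L/s+1$ for $s=s_2,s_4$. Call a site \emph{fresh} if it is neither an end of a stray nor on the route of an earlier stray. Only $O(r)=O(K/W)$ sites and sizes are excluded.

First put $j'=\lfloor8h/D\rfloor$, and choose $s_4$ so that $z=j's_4-y$ is fresh. This is possible because Lemma \ref{typical}(b) offers $\gg K$ sizes, and different sizes give different $z$. We have $22D<z\le x-20D$. Next choose any admissible $s_2$.

For each candidate $s_3$, let $s_1$ be the least integer exceeding $D/2$ with $s_1\equiv x-z-s_3\pmod{s_2}$. Then $s_1\le D$, and the map $s_3\mapsto s_1$ is injective. So all but $O(r)$ candidates make $s_1$ and $s_3$ admissible, and make $x-s_1$ and $z+s_3$ fresh. Fix such a candidate. The particle follows the route
$$x\ \longrightarrow\ x-s_1\ \longrightarrow\ z+s_3\ \longrightarrow\ z\ \longrightarrow\ -y$$
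at the times $s_1>s_2>s_3>s_4$. The first and third steps use one part each. The second and fourth use Lemma \ref{cascade}, with at most $40L/s_2$ and $40L/s_4$ parts respectively.

The three intermediate sites are distinct, fresh, and lie in $(D,20L]$. By time $D$, the hooks still awaiting their own parts lie in $(-D,D)$. Hence all these moves are legal.

Afterwards, everything of rank greater than $r'$ outside the batch lies in $(-K,K)$, so the descent runs to its end. The quantity \eqref{count} is at most $1+2r\le10^7r'$. The new position is orderly of rank $r'$.

\subsection*{The last parts}
Repeat this until the rank falls below $L^{2/5}$. By \eqref{K} we then have $K\ll L^{2/5}\Lambda$, and by (O3) there are $d\ll L^{0.41}$ principal hooks. From here on, play arbitrary legal moves.

Suppose that a part $k\ge2$ cannot be played. Then a particle at $a$ has beads at $a-k,a-2k,\dots$, so that $a\le kd$. The same holds for holes. The partition therefore has size at most $2kd^2\ll kL^{0.82}$, which contradicts Lemma \ref{typical}(c). Parts equal to $1$ can always be played. This proves Proposition \ref{small}.\qed

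\section{Proof of the main theorems}

\noindent Let $\mathcal D$ be the event that the parts of $\mu$ exceeding $T$ cannot be assigned disjoint hooks of $\lambda$. Write $y(t)=Lq^t$, so that $\sum_{y(t)\le y}q^t\ll y$.

\subsection*{The criterion in Theorem \ref{t1}}
By Propositions \ref{large} and \ref{small}, a pair has type IV but lies outside $\mathcal D$ with probability $O(L^{-1/10})$.

Conversely, suppose that all the parts can be played although $\mathcal D$ holds. Regard each move as exchanging a labelled bead with a labelled vacancy. Some part $t>T$ must use a bead or a vacancy that has already moved. Tracing both back to their starting sites, we find in $\lambda$ a hook whose length is $t$ plus a nonempty sum of earlier parts, possibly with repetitions. So $\lambda$ has a hook longer than $3T$, or else one of length $t+t'$ for two parts $t,t'>T$.

The first alternative forces a row or column longer than $3T/2$, which by \eqref{parts} has probability $O(L^{-1/3})$. By \eqref{parts} and Proposition \ref{stars}, the second has probability $\ll L^{-1/6}\sum_{t,t'>T}q^{t+t'}\ll L^{-1/7}$. This proves the criterion.

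Off a negligible event, $\lambda$ is not a $t$-core for any $t\le T$. Indeed, $t$ has a multiple in $[3WL,T]$, and Lemma \ref{typical}(d) provides a hook of that length. So, apart from a negligible event, type II implies $\mathcal D$. Together with \eqref{PS}, this gives the assertion about type III.

\subsection*{Proof of Theorem \ref{t3}}
We have
$$0\le\Phi(y)\le\sum_{i<j}\sqrt{y_iy_j}\le\frac r2\sum_iy_i.$$
So the main term of \eqref{cores} is at most $\exp(-\frac\Lambda2\sum y_i)$ on $[0,\Lambda^{10}]^r$, and $I_r\ll_r\Lambda^{-r}$.

Let $V$ count the sizes $t>T$ that occur in $\mu$ and for which $\lambda$ is a $t$-core. By \eqref{parts} and \eqref{cores},
$$\mathbb E\binom Vr=\frac1{r!}\sum_{\substack{t_1,\dots,t_r>T\\ \text{distinct}}}e^{2\Phi(y)}\prod_{i}q^{t_i}\Big(\frac{y_i}L\Big)^{y_i}+O_r(L^{-1/7})=I_r+O_r(L^{-1/7}).$$
The last step replaces a Riemann sum by an integral. This is permissible because the derivatives of the integrand with respect to $\log y_i$ are $O(\Lambda^{O(1)})$, and the region outside $[0,1]^r$ contributes $O(L^{-1/2})$. Bonferroni's inequalities for $\PP(V\ge1)$, together with \eqref{PS}, complete the proof.

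\subsection*{Proof of Theorem \ref{t2}}
Put $y_0=A\log\Lambda/\Lambda$ for a large constant $A$, and call a part $t$ \emph{critical} if $y(t)\le y_0$. By \eqref{parts}, there are at least $r$ critical parts with probability $O_r(y_0^r)$. Also, the parts exceeding $T$ are distinct except with probability $O(\Lambda^{20}/L)$.

Let $t>T$ be non-critical, and write $y=y(t)$. By Proposition \ref{stars}, $\lambda$ has at most $y\Lambda/4$ hooks of length $t$ with probability $O(e^{-cy\Lambda}+L^{-1/6})$, for some $c>0$. By \eqref{parts}, $\mu$ contains $t$ and $m=\lceil y\Lambda/8\rceil$ distinct larger parts with probability $\ll q^t(2y)^m/m!\ll q^te^{-y\Lambda/8}$.

Now sum over $t$. Off an event of probability $O(\Lambda^{-10})$, each non-critical part $t>T$ has more than twice as many hooks as there are larger parts. Then none of these parts gives a zero of type II, and any disjoint choice of hooks for the critical parts extends greedily to them. So only the critical parts matter.

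When there are two critical parts $t_1>t_2$, we shall use
$$\sigma_i=\Lambda y_i+O\Big(\frac{(\log\Lambda)^2}{\Lambda}\Big),\qquad \sigma_{12}:=\sigma_{\{1,2\}}=\frac{2y_1y_2\log(y_1/y_2)}{y_1-y_2}\ll y_0.$$
By \eqref{parts}, given sizes $t_1,t_2\le L\Lambda^2$ are the only critical parts with probability $q^{t_1+t_2}(1+O(y_0))$. Larger sizes are negligible.

A zero of type II but not of type I requires at least two critical parts, and three or more occur with probability $O(y_0^3)$. With exactly two, the condition is that $\lambda$ is a $t_2$-core and not a $t_1$-core. This has probability $e^{-\sigma_2}-e^{-\sigma_1-\sigma_2+\sigma_{12}}+O(L^{-1/6})$. Summing over $t_1$ and $t_2$ gives
$$\frac{Z_{II}-Z_I}{p(N)^2}=\iint_{0<y_1<y_2}(1-e^{-\Lambda y_1})e^{-\Lambda y_2}\,dy_1\,dy_2+O(y_0^3)=\frac1{2\Lambda^2}+O(y_0^3).$$
Since $\Lambda=\frac12\log N+O(1)$, this is the first formula.

For the second, by what has been proved it suffices to find the probability that every critical part has a hook, but no disjoint choice exists. Four or more critical parts occur with probability $O(y_0^4)$. With three, some two hooks must meet, which by Proposition \ref{stars} has conditional probability $O(y_0)$. So this case also contributes $O(y_0^4)$.

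With two critical parts, the condition is that there is exactly one star, and that it is a $\{1,2\}$-star. This has probability $\sigma_{12}e^{-\sigma_1-\sigma_2+\sigma_{12}}+O(L^{-1/6})$. Therefore
$$\frac{Z_{IV}-Z_{III}}{p(N)^2}=\frac1{\Lambda^3}\int_0^\infty\!\!\int_0^\infty\frac{y_1y_2\log(y_1/y_2)}{y_1-y_2}\,e^{-y_1-y_2}\,dy_1\,dy_2+O(y_0^4).$$
Substituting $y_1=s(1+v)/2$ and $y_2=s(1-v)/2$, the integral becomes
$$\frac12\int_0^1\frac{1-v^2}{v}\log\frac{1+v}{1-v}\,dv=\sum_{j\ge0}\frac1{2j+1}\Big(\frac1{2j+1}-\frac1{2j+3}\Big)=\frac{\pi^2-4}{8}.$$
This proves Theorem \ref{t2}.

Finally, $I_1=\int_0^1(y/L)^y\,dy=\Lambda^{-1}+O(\Lambda^{-2}\log\Lambda)$. Theorem \ref{t3} with $R=1$ and Theorem \ref{t2} now give the asymptotic formula for $Z_{IV}(N)$, which completes the proof of Theorem \ref{t1}.

\end{document}
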